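\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NB}{\overline{N}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\allowdisplaybreaks

\title{Vanishing Coefficients Of The Overpartition Rank Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every complex number $z\neq 0,\pm i$, the number of vanishing
coefficients of the overpartition rank function $\OO(z;q)$ is bounded by an
absolute constant. Up to powers of $z^2+1$, the overpartition rank polynomials
of large index are squarefree and pairwise coprime, and the irreducible factors
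of the $n$th one have degree larger than $\sqrt{n}/29$. The same holds for the
rank and the crank of partitions, up to cyclotomic factors of order at most
$14$. For an explicit family of primes $n$ we show that the overpartition rank
polynomial is irreducible after removing powers of $z^2+1$.
\end{abstract}

\maketitle

\section{Introduction}

By a partition of $n$ we mean a way of writing $n$ as a sum of positive
integers, listed from largest to smallest. We obtain an overpartition by
deciding, for each size of part that occurs, whether to overline its first
occurrence. Thus $3$ has the eight overpartitions $3$, $\overline{3}$, $2+1$,
$\overline{2}+1$, $2+\overline{1}$, $\overline{2}+\overline{1}$, $1+1+1$, and
$\overline{1}+1+1$. In both settings the rank is found by subtracting the number
of parts from the largest part. We write $\NB(m,n)$ for the number of
overpartitions of $n$ of rank $m$, and $\NB(r,M,n)$ for the number whose rank is
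$r$ modulo $M$. The overpartition rank function is
\begin{align*}
\OO(z;q)=\sum_{n=0}^\infty \OO_n(z)q^n,
\qquad \OO_n(z)=\sum_{m\in\Z}\NB(m,n)z^m .
\end{align*}
We call the Laurent polynomial $\OO_n(z)$ the $n$th overpartition rank
polynomial. For instance $\OO_3(z)=2z^2+4+2z^{-2}$. With
$(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$, the corresponding series for Dyson's rank of
partitions \cite{Dyson} and for the crank of Andrews and Garvan
\cite{AndrewsGarvan} are
\begin{align*}
\mathcal{R}(z;q)=\sum_{k=0}^\infty\frac{q^{k^2}}{(zq;q)_k(q/z;q)_k},
\qquad
\mathcal{C}(z;q)=\frac{(q;q)_\infty}{(zq;q)_\infty(q/z;q)_\infty}.
\end{align*}

Much of the interest in these series comes from values of $z$ at which many
coefficients vanish. Dyson's conjectures, proved by Atkin and Swinnerton-Dyer
\cite{ASD}, explain Ramanujan's congruences modulo $5$ and $7$. They say that
$\mathcal{R}(e^{2\pi i/5};q)$ has no terms $q^{5n+4}$ and that
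$\mathcal{R}(e^{2\pi i/7};q)$ has no terms $q^{7n+5}$. In other words, infinitely
many rank polynomials have a factor in common. Ramanujan himself recorded
factorizations of the first coefficients of $\mathcal{C}(z;q)$ in his lost
notebook, see \cite{BCCL}.

For overpartitions such behavior has been investigated one root of unity at a
time. Lovejoy and Osburn \cite{LovejoyOsburn} dissected $\OO(z;q)$ at roots of
order $3$ and $5$. Jennings-Shaffer \cite{JS} did so for order $7$, using the
harmonic Maass forms of Bringmann and Lovejoy \cite{BL1}. Ciolan
\cite{Ciolan1,Ciolan2} found asymptotics and inequalities for each fixed modulus,
following Bringmann's work on partitions \cite{Bringmann}. These hold from a point
that depends on the modulus. One value with many vanishing coefficients is known.
For $n\ge1$ we have, by \cite[Theorem 5]{Ciolan2},
\begin{align}\label{EqAtI}
\OO_n(\pm i)=\NB(0,4,n)-\NB(2,4,n)=
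\begin{cases}2&\mbox{if $n$ is a square,}\\0&\mbox{otherwise.}\end{cases}
\end{align}
Concerning general zeros, Boyer and Goh \cite{BoyerGoh} and Folsom, Males, and
Rolen \cite{FMR} proved equidistribution theorems for the zeros of polynomials
attached to the rank and the crank, and cyclotomic factors of such polynomials are
studied in \cite{BGRT,FMR}. We know of no earlier general results on the
remaining irreducible factors.

Our main theorem treats all complex numbers $z$ at once. It shows that
\eqref{EqAtI} is the only Dyson-type vanishing for overpartitions, and that beyond
an absolute bound no other zero occurs even twice.

\begin{theorem}\label{TheoremMain}
There is an absolute constant $n_0$ with the following property. Suppose
$n\ge n_0$, $z\in\mathbb{C}\setminus\{0,i,-i\}$, and $\OO_n(z)=0$. Then
\begin{enumerate}
\item $\OO_{n'}(z)\neq0$ for every $n'\ge n_0$ with $n'\neq n$,
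\item $z$ is a simple zero of $\OO_n$,
\item $z$ is an algebraic unit of degree larger than $\sqrt{n}/29$, and it is not
a root of unity.
\end{enumerate}
In particular, for every complex $z\neq0,\pm i$, at most $n_0$ coefficients of
$\OO(z;q)$ are zero.
\end{theorem}

The point is that $n_0$ does not depend on $z$. One may compare this with
Schmidt's uniform bound for the number of zeros of a non-degenerate linear
recurrence \cite{Schmidt}. The same proof applies to partitions.

\begin{theorem}\label{TheoremPartitions}
Theorem \ref{TheoremMain} holds for $\mathcal{R}(z;q)$ if $\pm i$ are replaced by
the roots of unity of order at most $12$. It holds for $\mathcal{C}(z;q)$ if they
are replaced by the roots of unity of order at most $14$.
\end{theorem}

Theorem \ref{TheoremMain} has a direct meaning for rank differences. Let $n\ge n_0$,
let $M$ be any modulus, and suppose an identity
\begin{align*}
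\sum_{r \bmod M}c_r\NB(r+s,M,n)=0
\end{align*}
holds for all shifts $s$. Multiplying by $\zeta^s$, where $\zeta^M=1$, and
summing over $s$ gives $\OO_n(\zeta)\sum_r c_r\zeta^{-r}=0$. So either all $c_r$ are
zero, or $4\mid M$ and $c_r$ is a combination of $i^r$ and $i^{-r}$. In
particular the overpartitions of $n$ are not equidistributed by rank modulo any
$M\ge2$, however $M$ is chosen in terms of $n$.

It is natural to ask whether the zeros of $\OO_n$ other than $\pm i$ are all
conjugate. We can prove this for certain primes.

\begin{theorem}\label{TheoremIrreducible}
Suppose $\ell$ and $n=2\ell+1$ are prime, $n>2000$, and $2$ is a primitive root
modulo $\ell$. Then
\begin{align*}
z^{n-1}\OO_n(z)=2(z^2+1)^\mu g(z),
\end{align*}
where $\mu\in\{1,2\}$ and $g$ is irreducible over $\Q$.
\end{theorem}

The hypotheses hold for $n=4r+3$ whenever $r>500$, $r\equiv1\pmod 4$, and $r$,
$2r+1$, $4r+3$ are prime. An example is $n=2039$. Dickson's conjecture gives
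infinitely many such $n$, but we do not prove unconditionally that irreducibility
occurs infinitely often. We have also not computed $n_0$.

When $z$ is not a root of unity, the Maass forms of \cite{BL1,JS} are not
available. Instead we show that in a narrow sector $\OO_n(z)$ is very nearly a sum
of two terms, one from the pole $q=1/z$ and one from the singularity $q=1$. Where
the two cancel, the first grows with $n$ at about twice the rate of the second, so
they cannot cancel again. A theorem of Fekete then moves an arbitrary zero into
this sector by Galois conjugation. Theorem \ref{TheoremIrreducible} comes from an
explicit formula for $\frac12\OO_n(z)$ modulo $4$.

\section{Preliminaries}

We let $G(z;q)=\sum_{n\ge0}G_n(z)q^n$ be any one of $\OO$, $\mathcal{R}$,
$\mathcal{C}$. Then $G_n(z)=G_n(1/z)$, and for $n\ge1$ the leading term of $G_n$ is
$2z^{n-1}$, $z^{n-1}$, or $z^n$, respectively. All $\NB(m,n)$ with $n\ge1$ are even,
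since the overline on the largest part may be added or removed. Hence in all three
cases the zeros of $G_n$ in $\mathbb{C}\setminus\{0\}$ are algebraic units.

Apart from a term independent of $q$, the series $G(z;q)$ equals
\begin{align}\label{EqLambert}
\kappa(z)W(q)L(z;q),\qquad
L(z;q)=\sum_{k\in\Z}\frac{(-1)^kq^{ak^2+bk}}{1-zq^k},
\end{align}
with $\kappa$, $W$, $a$, $b$ as in the table below. For $\mathcal{R}$ and
$\mathcal{C}$ see \cite{Garvan}. For $\OO$ we use the following form of Lovejoy's
generating function \cite{Lovejoy}, given in \cite[(2.1)]{JS}:
\begin{align}\label{EqLovejoy}
\OO(z;q)
&=W(q)\left(1+2\sum_{k=1}^\infty
\frac{(1-z)(1-z^{-1})(-1)^kq^{k^2+k}}{(1-zq^k)(1-z^{-1}q^k)}\right)\\
&=W(q)\frac{1-z}{1+z}\sum_{k\in\Z}(-1)^kq^{k^2}\frac{1+zq^k}{1-zq^k}.\nonumber
\end{align}
This yields \eqref{EqLambert} because here $1/W(q)=\sum_{k\in\Z}(-1)^kq^{k^2}$.
$$
\renewcommand{\arraystretch}{1.5}
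\begin{array}{c|cccc|cccc|c}
G&\kappa(z)&W(q)&a&b&A&A'&\omega&\sigma&M_0\\\hline
\OO&2\frac{1-z}{1+z}&\frac{(-q;q)_\infty}{(q;q)_\infty}&1&0&
\frac{\pi^2}{4}&\frac{\pi^2}{36}&\frac{1}{2\sqrt{\pi}}&0&6\\
\mathcal{R}&1-z&\frac{1}{(q;q)_\infty}&\frac32&\frac12&
\frac{\pi^2}{6}&\frac{\pi^2}{24}&\frac{1}{\sqrt{2\pi}}&\frac1{24}&12\\
\mathcal{C}&1-z&\frac{1}{(q;q)_\infty}&\frac12&\frac12&
\frac{\pi^2}{6}&\frac{\pi^2}{24}&\frac{1}{\sqrt{2\pi}}&\frac1{24}&14
\end{array}
$$

We write
\begin{align*}
q=e^{-t},\quad t=x+iy,\quad x>0,\qquad\qquad z=e^{T},\quad T=\rho+i\varphi .
\end{align*}
To explain the remaining entries of the table, let $\varepsilon_k=1-(-1)^k$ for
$\OO$, and $\varepsilon_k=1$ for $\mathcal{R}$ and $\mathcal{C}$. Then
\begin{align}\label{EqLogW}
\log W(e^{-t})=\sum_{k=1}^\infty\frac{\varepsilon_k}{k(e^{kt}-1)},\qquad
A=\sum_{k\ge1}\frac{\varepsilon_k}{k^2},\qquad
A'=\max_{d\ge2}\sum_{d\mid k}\frac{\varepsilon_k}{k^2}.
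\end{align}
The transformation law of Dedekind's eta-function gives, for $\RE(1/t)\ge1$,
\begin{align}\label{EqWModular}
W(e^{-t})=\omega\, t^{1/2}e^{A/t-\sigma t}\left(1+O\big(e^{-2\pi^2\RE(1/t)}\big)\right).
\end{align}
Finally we set
\begin{align*}
B=A+i\pi T-aT^2,\qquad \beta=\beta(\varphi)=A-\pi\varphi+a\varphi^2,\qquad
\varphi_1=\frac{2\pi}{M_0+1}.
\end{align*}
For bounded $T$ we have $B=\beta+O(\rho)$. The function $\beta$ decreases on
$[0,\varphi_1]$, and $\beta(\varphi_1)$ equals $\frac{9\pi^2}{196}$,
$\frac{49\pi^2}{1014}$, $\frac{19\pi^2}{450}$ in the three cases. In each case
\begin{align}\label{EqNumerical}
A'<\beta(\varphi_1)<\tfrac12,\qquad \varphi_1<1,\qquad
a\left(\tfrac{\pi}{2}+\varphi_1\right)<\pi .
\end{align}

\begin{proposition}\label{PropCauchy}
Suppose $n\ge1$, $\rho\ge0$, $z\neq-1$, and $0<x,\delta\le1$. Suppose that
$|1-z|\ge\delta$ and that $|\rho-kx|\ge\delta$ for all integers $k\neq0$. Then
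$L(z;q)=O(\delta^{-1}x^{-1/2})$ on $|q|=e^{-x}$, and
\begin{align*}
\frac{G_n(z)}{\kappa(z)}
=\frac{1}{2\pi i}\int_{x-i\pi}^{x+i\pi}W(e^{-t})L(z;e^{-t})e^{nt}\,dt
+\sum_{1\le k<\rho/x}\frac{(-1)^k}{k}\sum_{q^k=1/z}W(q)q^{ak^2+bk-n}.
\end{align*}
\end{proposition}
\begin{proof}
On the circle every denominator in \eqref{EqLambert} has modulus at least
$\delta/2$, and $\sum_k e^{-x(ak^2+bk)}=O(x^{-1/2})$. Inside the circle the poles of
$L$ are the solutions of $zq^k=1$ with $1\le k<\rho/x$. At such a point
$1/(1-zq^k)$ has residue $-q/k$. We apply the residue theorem to
$W(q)L(z;q)q^{-n-1}$.
\end{proof}

The term $k=1$ contributes $z^n\Pi(z)$ to $G_n(z)$, where
\begin{align*}
\Pi(z)=-\kappa(z)z^{-a-b}W(1/z).
\end{align*}
This function is holomorphic and has no zeros in $|z|>1$.

We need two results on algebraic integers. Fekete \cite{Fekete} proved that a
compact subset of $\mathbb{C}$ of logarithmic capacity less than $1$ contains only
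finitely many complete sets of conjugate algebraic integers. Dimitrov
\cite{Dimitrov} proved that a nonzero algebraic integer of degree $d$, other than a
root of unity, has a conjugate of modulus at least $2^{1/(4d)}$. We apply Fekete's
theorem, in the manner of Langevin \cite{Langevin}, to the sector
\begin{align*}
\mathcal{S}=\left\{z\neq0:\tfrac{1}{200}<\arg z<\tfrac{1}{100}\right\}.
\end{align*}

\begin{proposition}\label{PropFekete}
There are $\eta>0$ and a finite set $\mathcal{F}$ such that the following holds. If
$\alpha\notin\mathcal{F}$ is an algebraic integer whose conjugates all have modulus
at most $e^\eta$, then some conjugate of $\alpha$ lies in $\mathcal{S}$.
\end{proposition}
\begin{proof}
Let $X_\eta=\{|z|\le e^\eta\}\setminus\mathcal{S}$, a compact set. The closed unit
disc has capacity $1$, and its unique equilibrium measure is the uniform measure on
the unit circle. That measure is not carried by $X_0$, so $X_0$ has capacity less
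than $1$. Capacity is continuous along decreasing sequences of compact sets, so
$X_\eta$ has capacity less than $1$ for some $\eta>0$. Fekete's theorem now
applies to $X_\eta$.
\end{proof}

We proceed as follows. Section 3 has the estimates for $W$ and $L$. In Section 4 we
bound the zeros of $G_n$ and find its asymptotics for complex $z$. In Section 5 we
study the zeros lying in $\mathcal{S}$, and in Section 6 we deduce Theorems
\ref{TheoremMain} and \ref{TheoremPartitions}. Section 7, which does not use the
asymptotics, proves Theorem \ref{TheoremIrreducible}. The letter $c$ denotes a
positive constant that may be decreased from one line to the next.

\section{Estimates for $W(q)$ and $L(z;q)$}

By \eqref{EqNumerical} we may fix $A''$ with $A'<A''<\beta(\varphi_1)<\frac12$.

\begin{proposition}\label{PropW}
There is a constant $K\ge4$ such that the following hold.
\begin{enumerate}
\item We always have $|\log W(e^{-t})|\le A/x$.
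\item If $x$ is small enough and $Kx\le|y|\le\pi$, then $|\log W(e^{-t})|\le A''/x$.
\item If $0<|y|\le1$, then $|\log W(e^{-t})|\le |y|/x+4/|y|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\|v\|$ be the distance from $v$ to $2\pi\Z$. From
$|e^{kt}-1|^2=(e^{kx}-1)^2+4e^{kx}\sin^2(ky/2)$ we get the two bounds
\begin{align}\label{EqTwoBounds}
|e^{kt}-1|\ge kx,\qquad |e^{kt}-1|\ge\tfrac{2}{\pi}\|ky\|.
\end{align}
The first of these, inserted in \eqref{EqLogW}, gives (1).

For (3), the second bound shows that the terms of \eqref{EqLogW} with
$k\le\pi/|y|$ contribute at most $\pi A/(2|y|)\le4/|y|$. By the first bound the
other terms contribute at most $\frac{2}{x}(\pi/|y|-1)^{-1}\le|y|/x$.

For (2), set $\epsilon=A''-A'$ and $K=\max(4,\pi A/\epsilon)$, and choose $k_0$
with $\sum_{k>k_0}\varepsilon_k/k^2\le\epsilon/2$. The terms with $k>k_0$ contribute
at most $\epsilon/(2x)$. The terms with $\|ky\|\ge Kkx$ contribute at most
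$\pi A/(2Kx)\le\epsilon/(2x)$. For each remaining $k$ there is an integer $h$ with
$|y-2\pi h/k|<Kx$. As $k\le k_0$, these fractions $h/k$ all coincide when $x$ is
small. Their common value is not an integer, because $Kx\le|y|\le\pi$. So the
remaining $k$ are multiples of a single $d\ge2$, and they contribute at most $A'/x$.
\end{proof}

The next proof uses the residue method that Watson \cite{Watson} applied to the
third order mock theta functions. It does not require $z$ to be a root of unity, or
to have modulus one.

\begin{proposition}\label{PropMajor}
Fix $C>0$ and $0<\varphi_0\le\varphi_1$. Then as $x\to0$, uniformly for $|y|\le Kx$,
$0\le\rho\le Cx$, and $\varphi_0\le\varphi\le\varphi_1$, we have
\begin{align*}
W(e^{-t})L(z;e^{-t})
=2\pi i\,\omega\, e^{-bT}t^{-1/2}e^{B/t-\sigma t}\left(1+O(e^{-c/x})\right).
\end{align*}
\end{proposition}
\begin{proof}
Let $R=\RE(1/t)=x/|t|^2$, so that $1/((1+K^2)x)\le R\le1/x$. Consider
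\begin{align*}
F(w)=\frac{\pi e^{-t(aw^2+bw)}}{\sin(\pi w)\left(1-e^{T-tw}\right)}.
\end{align*}
Its residues at the integers sum to $L(z;e^{-t})$. Its other poles are
$w_j=(T+2\pi ij)/t$ for $j\in\Z$, and
\begin{align*}
\IM w_j=(\varphi+2\pi j)R+\rho\IM(1/t)=(\varphi+2\pi j)R+O(1).
\end{align*}
We have $\varphi_0\le\varphi<1$. So for small $x$ none of the $w_j$ is real, only
$w_0$ lies in the strip $|\IM w|\le\pi R/2$, and each $w_j$ has distance at least
$R/2$ from the boundary of this strip.

On that boundary, $s=tw-T$ has distance at least
$|t|R/2\ge\frac12(1+K^2)^{-1/2}$ from $2\pi i\Z$. Since $0\le b\le1$, it follows that
$e^{-bs}/(1-e^{-s})$ is bounded there. For $w=u+iv$ we have
\begin{align*}
\RE(tw^2)=x\left(u-yv/x\right)^2-v^2/R,
\end{align*}
and $1/\sin(\pi w)=O(e^{-\pi^2R/2})$ when $v=\pm\pi R/2$. Thus the integrals of $F$
over the two boundary lines are
\begin{align}\label{EqLines}
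O\left(x^{-1/2}\exp\left(\left(\tfrac{a\pi^2}{4}-\tfrac{\pi^2}{2}\right)R\right)\right).
\end{align}
The Gaussian decay in $u$ lets us apply the residue theorem to the whole strip. So
$L(z;e^{-t})$ differs by \eqref{EqLines} from
\begin{align}\label{EqResidue}
-\operatorname*{Res}_{w=w_0}F(w)
=-\frac{\pi e^{-aT^2/t-bT}}{t\sin(\pi T/t)}
=\frac{2\pi i}{t}e^{-bT}e^{(i\pi T-aT^2)/t}\left(1+O(e^{-2\pi\varphi R})\right).
\end{align}
The real part of $(i\pi T-aT^2)/t$ is $(a\varphi^2-\pi\varphi)R+O(1)$. Also
\begin{align*}
(a\varphi^2-\pi\varphi)-\left(\tfrac{a\pi^2}{4}-\tfrac{\pi^2}{2}\right)
=\left(\tfrac{\pi}{2}-\varphi\right)\left(\pi-a\left(\tfrac{\pi}{2}+\varphi\right)\right),
\end{align*}
which has a positive lower bound by \eqref{EqNumerical}. Hence \eqref{EqLines} is
smaller than \eqref{EqResidue} by a factor $O(e^{-c/x})$. It remains to multiply by
\eqref{EqWModular}.
\end{proof}

\section{Asymptotics for $G_n(z)$}

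We first show that all zeros lie close to the unit circle.

\begin{proposition}\label{PropAnnulus}
For large $n$, every zero of $G_n$ satisfies $e^{-5/\sqrt n}<|z|<e^{5/\sqrt n}$.
\end{proposition}
\begin{proof}
Let $\rho=5/\sqrt n$, with $\varphi$ arbitrary. We use Proposition \ref{PropCauchy}
with $x=3\rho/4$ and $\delta=\rho/4$. Only the pole with $k=1$ occurs. By
Proposition \ref{PropW}(1), the integral is $O(ne^{nx+A/x})$ and
$|W(1/z)|\ge e^{-A/\rho}$. Therefore
\begin{align*}
\frac{G_n(z)}{z^n\Pi(z)}-1
=O\left(n\exp\left(-\frac{n\rho}{4}+\frac{7A}{3\rho}\right)\right)
=O\left(n\exp\left(\left(\frac{7A}{15}-\frac54\right)\sqrt n\right)\right).
\end{align*}
As $7A/15<1.16$, the left side has modulus less than $1$ on this circle for large
$n$. It is holomorphic in $|z|>1$, and also at $\infty$, as we see from the leading
term of $G_n$. By the maximum principle $G_n$ has no zeros in
$|z|\ge e^{5/\sqrt n}$. The lower bound follows from $G_n(z)=G_n(1/z)$.
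\end{proof}

With $\nu=n-\sigma$, and principal square roots, we define
\begin{align*}
S_n(z)=i\sqrt{\pi}\,\omega\,\kappa(z)e^{-bT}\,\frac{e^{2\sqrt{B\nu}}}{\sqrt{\nu}},
\qquad E=2\sqrt{\beta n}.
\end{align*}

\begin{proposition}\label{PropAsymptotic}
Fix $0<\varphi_0\le\varphi_1$. The following hold as $n\to\infty$, uniformly for
$\varphi_0\le\varphi\le\varphi_1$ and $0\le\rho\le5/\sqrt n$. We have
$|S_n(z)|\asymp e^E/\sqrt n$. If $n\rho\le E/2$, then
\begin{align}\label{EqOneTerm}
G_n(z)=S_n(z)+O\big(e^{E-c\sqrt n}\big).
\end{align}
If $n\rho\ge E/2$, then
\begin{align}\label{EqTwoTerms}
G_n(z)=z^n\Pi(z)+S_n(z)+O\big(e^{E-c\sqrt n}+e^{n\rho/2+E/(4\beta)}\big).
\end{align}
\end{proposition}
\begin{proof}
The size of $S_n$ follows from $B=\beta+O(n^{-1/2})$ and $|\kappa(z)|\asymp1$.

Let $x_0=\sqrt{\beta/n}$, so that $nx_0=\beta/x_0=E/2$. Only boundedly many of the
numbers $\rho/k$ with $k\ge1$ exceed $x_0/2$. We may therefore choose
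$x\in[x_0,x_0+1/n]$ at distance at least $c/n$ from all the $\rho/k$. Then
Proposition \ref{PropCauchy} applies with $\delta=c/n$, and both $nx$ and $\beta/x$
equal $E/2+O(1)$. We split the integral at $|y|=Kx$.

By Proposition \ref{PropW}(2) and the bound for $L$, the part with $|y|\ge Kx$ is
$O(n^2e^{nx+A''/x})$. This is $O(e^{E-c\sqrt n})$, since
$A''<\beta(\varphi_1)\le\beta$.

For $|y|\le Kx$ we use Proposition \ref{PropMajor}. Here
$\RE(B/t)\le\beta/x+O(1)$, so the error term of that proposition contributes
$O(e^{E-c\sqrt n})$. The main term contributes $2\pi i\,\omega e^{-bT}$ times
\begin{align*}
\frac{1}{2\pi i}\int_{x-iKx}^{x+iKx}t^{-1/2}e^{B/t+\nu t}\,dt .
\end{align*}
We complete the path to a Hankel contour by adding the half-lines $\IM t=\pm Kx$,
$\RE t\le x$. On them $|B/t|\le|B|/(Kx)\le\beta/(2x)$, so they contribute
$O(ne^{3E/4})$. Expanding $e^{B/t}$, and using Hankel's integral for the reciprocal of
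the gamma function, the completed integral is
\begin{align*}
\sum_{j=0}^\infty\frac{B^j\nu^{j-1/2}}{j!\,\Gamma(j+\frac12)}
=\frac{\cosh\big(2\sqrt{B\nu}\big)}{\sqrt{\pi\nu}} .
\end{align*}
Altogether the integral in Proposition \ref{PropCauchy} contributes
$S_n(z)+O(e^{E-c\sqrt n})$ to $G_n(z)$. If $n\rho\le E/2$, then $\rho\le x_0\le x$,
there are no poles, and we have \eqref{EqOneTerm}.

Now suppose $n\rho\ge E/2$. Let $q^k=1/z$, where $k\ge1$ and $\rho/k\ge x_0$. Then $k$
is bounded, $|q|=e^{-\rho/k}$, and $|\arg q|\ge\varphi_0/k$. Proposition
\ref{PropW}(2) gives
\begin{align}\label{EqPoleBound}
\big|W(q)q^{ak^2+bk-n}\big|\le e^{n\rho/k+A''/x_0}.
\end{align}
Since $A''/x_0\le E/(4\beta)$, the poles with $k\ge2$ give the last error term in
\eqref{EqTwoTerms}. If $\rho>x$, the pole with $k=1$ gives $z^n\Pi(z)$. If
$x_0\le\rho<x$ this pole is absent, but then \eqref{EqPoleBound} shows that
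$z^n\Pi(z)=O(e^{E-c\sqrt n})$. So \eqref{EqTwoTerms} holds in both cases.
\end{proof}

\begin{corollary}\label{CorFixedRoot}
If $\zeta$ is a fixed root of unity of order $M>M_0$, then $G_n(\zeta)\neq0$ for all
large $n$.
\end{corollary}
\begin{proof}
By Galois conjugation we may take $\zeta=e^{2\pi i/M}$. We apply \eqref{EqOneTerm}
with $\rho=0$ and $\varphi=\varphi_0=2\pi/M$.
\end{proof}

\section{Zeros in a Sector}

In this section we use Proposition \ref{PropAsymptotic} with $\varphi_0=0.004$, and
only for $\varphi\le0.011$. This range contains the arguments of the points of
$\mathcal{S}$ with room to spare. In it we have $1.6<\beta<2.5$, and so
$E/(4\beta)<E/6$.

\begin{proposition}\label{PropBalance}
Suppose $n$ is large, $z\in\mathcal{S}$, $|z|\ge1$, and $G_n(z)=0$. Then
\begin{align}\label{EqRadius}
1.8\sqrt{\beta/n}<\rho<2.2\sqrt{\beta/n}
\end{align}
and
\begin{align}\label{EqBalance}
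z^n\Pi(z)=-S_n(z)\left(1+O(e^{-c\sqrt n})\right).
\end{align}
\end{proposition}
\begin{proof}
By Proposition \ref{PropAnnulus} we have $\rho<5/\sqrt n$, and by \eqref{EqOneTerm}
we have $n\rho>E/2$. Proposition \ref{PropW}(3) then gives
\begin{align*}
\big|\log|\Pi(z)|\big|\le\frac{0.01}{\rho}+O(1)\le\frac{0.01E}{2\beta}+O(1)\le\frac{E}{200}.
\end{align*}
We compare the terms of \eqref{EqTwoTerms}. If $n\rho\le0.9E$, then
$|z^n\Pi(z)|\le e^{0.91E}$ and $e^{n\rho/2+E/6}\le e^{0.62E}$, so $S_n(z)$ dominates.
If $n\rho\ge1.1E$, then $|z^n\Pi(z)|\ge e^{n\rho-E/200}$, while the other terms are
$O(e^{n\rho-E/10})$. In neither case can $G_n(z)$ vanish. Hence $0.9E<n\rho<1.1E$,
which is \eqref{EqRadius}. In this range the last error term of \eqref{EqTwoTerms} is
$O(e^{0.72E})$, and \eqref{EqBalance} follows.
\end{proof}

\begin{proposition}\label{PropOnce}
There is an $n_1$ such that the following holds. If $n\ge n_1$, $z\in\mathcal{S}$,
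$|z|\ge1$, and $G_n(z)=0$, then $|z|>1$, the zero $z$ is simple, and
$G_{n'}(z)\neq0$ for all $n'\ge n_1$ with $n'\neq n$.
\end{proposition}
\begin{proof}
That $|z|>1$ is part of \eqref{EqRadius}.

Suppose $G_n(z)=G_{n'}(z)=0$, where by symmetry we may assume $n<n'$, and write
$\nu'=n'-\sigma$. We divide \eqref{EqBalance} for $n'$ by \eqref{EqBalance} for $n$.
The factor $\Pi(z)$ cancels, and taking logarithms of absolute values gives
\begin{align*}
(n'-n)\rho
&=2\RE\sqrt B\,\big(\sqrt{\nu'}-\sqrt{\nu}\big)-\tfrac12\log(\nu'/\nu)+O(e^{-c\sqrt n})\\
&\le(n'-n)\frac{\RE\sqrt B}{\sqrt{\nu}}+O(e^{-c\sqrt n}).
\end{align*}
As $n'-n\ge1$, we obtain $\rho\le\sqrt{\beta/n}+O(1/n)$. For large $n$ this
contradicts \eqref{EqRadius}.

For simplicity of the zero we differentiate with respect to $T$. The function
$G_n(z)-z^n\Pi(z)-S_n(z)$ is holomorphic on the disc of radius $1/n$ about $T$. By
\eqref{EqTwoTerms} and \eqref{EqRadius} it is $O(e^{E-c\sqrt n})$ on that disc, so
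by Cauchy's estimate its derivative at $T$ is $o(|S_n(z)|)$. The logarithmic
derivative of $S_n$ is $O(\sqrt n)$. On the disc of radius $\rho/2$ about $T$,
Proposition \ref{PropW}(3) bounds $|\log W(1/z)|$ by $0.022/\rho+O(1)$. So the
logarithmic derivative of $\Pi$ at $T$ has modulus at most
$0.044/\rho^2+O(\sqrt n)$, and $\rho^2>5/n$ by \eqref{EqRadius}. With
\eqref{EqBalance} we conclude that
\begin{align*}
\left|\frac{d}{dT}G_n(e^T)\right|
\ge|z^n\Pi(z)|\left(n-\frac{n}{100}-O(\sqrt n)\right)>0
\end{align*}
for large $n$.
\end{proof}

\section{Proof Of Theorems \ref{TheoremMain} and \ref{TheoremPartitions}}

Let $U$ be the set of roots of unity of order at most $M_0$, and take $\eta$ and
$\mathcal{F}$ from Proposition \ref{PropFekete}. Each nonzero algebraic integer
$\alpha\in\mathcal{F}\setminus U$ is a zero of only finitely many $G_n$. If $\alpha$
is a root of unity, this is Corollary \ref{CorFixedRoot}. Otherwise $\alpha$ has a
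conjugate of modulus larger than $1$, and Proposition \ref{PropAnnulus} applies. We
may therefore choose $n_0\ge n_1$ so that, for all $n\ge n_0$, Proposition
\ref{PropAnnulus} holds, $5/\sqrt n\le\eta$, and $G_n$ has no zero in
$\mathcal{F}\setminus U$.

Let $n\ge n_0$ and let $\alpha\notin U$ be a zero of $G_n$. Then $\alpha$ is an
algebraic unit outside $\mathcal{F}$. Its conjugates are zeros of $G_n$, so they have
modulus less than $e^{5/\sqrt n}\le e^\eta$. By Proposition \ref{PropFekete} some
conjugate $\alpha'$ lies in $\mathcal{S}$. One of $\alpha'$ and
$1/\overline{\alpha'}$ has modulus at least $1$, and we call it $z$. Then
$z\in\mathcal{S}$. Every $G_{n'}$ has rational coefficients and is invariant under
$z\mapsto1/z$, so it vanishes to the same order at $\alpha$ as at $z$.

Proposition \ref{PropOnce} now shows that $\alpha$ is a simple zero of $G_n$, and
that it is not a zero of any other $G_{n'}$ with $n'\ge n_0$. It also shows that
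$|z|>1$, so $\alpha$ is not a root of unity. If $\alpha$ has degree $d$, then
Dimitrov's theorem gives $2^{1/(4d)}<e^{5/\sqrt n}$, that is,
\begin{align*}
d>\frac{\log2}{20}\sqrt n>\frac{\sqrt n}{29}.
\end{align*}
Since $G_0=1$, at a point outside $U\cup\{0\}$ at most $(n_0-1)+1$ of the $G_n$
vanish. This proves Theorem \ref{TheoremPartitions}.

For Theorem \ref{TheoremMain} it remains to see that, for large $n$, $\OO_n$ does not
vanish at the roots of unity of order $1$, $2$, $3$, $5$, and $6$. These five cases
follow from known results. Clearly $\OO_n(1)>0$. For a prime $M$, vanishing at a
primitive $M$th root of unity would force $\NB(0,M,n)=\NB(1,M,n)$. For $M=2,3,5$ this
fails for all large $n$ by \cite[Theorems 2--4]{Ciolan2}. Lastly
\begin{align*}
\OO_n(e^{\pm\pi i/3})=\NB(0,6,n)+\NB(1,6,n)-\NB(2,6,n)-\NB(3,6,n),
\end{align*}
and this is positive for all large $n$ by \cite{Ciolan1}, see also
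\cite[Section 1.3]{Ciolan2}. Enlarging $n_0$ completes the proof.
\qed

\section{Proof Of Theorem \ref{TheoremIrreducible}}

In this section $W(q)=(-q;q)_\infty/(q;q)_\infty$. For a prime $n$ we set
\begin{align*}
H_n(z)=\sum_{\substack{u,v,j\ge1\\uv+j^2=n}}z^{u-v}.
\end{align*}

\begin{proposition}\label{PropModFour}
If $n$ is prime, then
\begin{align*}
\tfrac12\OO_n(z)\equiv z^{n-1}+z^{1-n}+2\sum_{|m|\le n-2}z^m+2H_n(z)\pmod 4 .
\end{align*}
\end{proposition}
\begin{proof}
We have
\begin{align*}
\frac{(1-z)(1-z^{-1})q^k}{(1-zq^k)(1-z^{-1}q^k)}
=1-\frac{1-q^k}{1+q^k}\sum_{m\in\Z}z^mq^{|m|k}.
\end{align*}
So \eqref{EqLovejoy} becomes $\OO(z;q)=1+2W(q)\Lambda$, where
\begin{align*}
\Lambda=\sum_{k=1}^\infty\sum_{m\in\Z}(-1)^{k-1}\frac{1-q^k}{1+q^k}z^mq^{k(k+|m|)}.
\end{align*}
Modulo $2$, the coefficient of $q^N$ in $\Lambda$ is $\sum_{uv=N}z^{u-v}$. As $n$ is
prime, only $k=1$ contributes to the coefficient of $q^n$ in $\Lambda$, which is
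therefore $z^{n-1}+z^{1-n}+2\sum_{|m|\le n-2}z^m$ modulo $4$. The result follows from
$W(q)\equiv1+2\sum_{j\ge1}q^{j^2}\pmod4$.
\end{proof}

\begin{proposition}\label{PropValuation}
Suppose $\ell$ and $n=2\ell+1$ are prime, $n>2000$, and $\zeta$ is a primitive
$\ell$th root of unity. Then $\frac12\OO_n(\zeta)\notin4\Z[\zeta]$.
\end{proposition}
\begin{proof}
Here $\zeta^{n-1}=1$ and $\sum_{|m|\le n-2}\zeta^m=-1$. By Proposition
\ref{PropModFour} we must show that $H_n(\zeta)\notin2\Z[\zeta]$. Let $h(r)$ be the
number of triples of positive integers with $uv+j^2=n$ and
$u-v\equiv r\pmod{\ell}$. Then $H_n(\zeta)=\sum_{r\bmod\ell}h(r)\zeta^r$, which lies in
$2\Z[\zeta]$ only if all the $h(r)$ have the same parity.

We note that $n\equiv3\pmod4$ and $n\equiv2\pmod3$. In particular $u\neq v$ in every
triple, and exchanging $u$ and $v$ shows that $h(0)$ is even. We will find an $r$ with
$h(r)=1$.

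As $n>2000$, the interval $\big[\sqrt{n/5},\sqrt{\ell-n/5}\,\big]$ has length more
than $4$, and so it contains two even integers. A prime is a sum of two squares in at
most one way. Hence for one of these even integers $s$, the number $\ell-s^2$ is not a
square. We take $r=s^2$. Exchanging $u$ and $v$ when $u<v$, we see that $h(r)$ counts
the triples with
\begin{align*}
u-v\in\{s^2,\ \ell-s^2,\ \ell+s^2,\ 2\ell-s^2\}.
\end{align*}
These four values are at least $n/5$, so $u>n/5$ and $v\le4$. Since $n$ is not a
square modulo $3$ or modulo $4$, we have $v=1$ or $v=2$.

If $v=1$, then $u-v=2\ell-j^2$, and the four values give in turn
\begin{align*}
j^2+s^2=2\ell,\qquad j^2-s^2=\ell,\qquad j^2+s^2=\ell,\qquad j=s.
\end{align*}
The first is impossible modulo $4$. The second forces $j+s=\ell$, whereas
$j+s<2\sqrt n<\ell$. The third is excluded by the choice of $s$. The last gives
exactly one triple.

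If $v=2$, then $j$ is odd and $u-v=\ell-(j^2+3)/2<\ell$. This leaves
$j^2+2s^2=2\ell-3$, which is impossible modulo $4$, and $j^2+3=2s^2$, which is
impossible modulo $8$. Thus $h(r)=1$.
\end{proof}

\begin{proposition}\label{PropThree}
For $n\ge1$, the polynomial $\OO_n$ has no zeros with $|z|\ge3$.
\end{proposition}
\begin{proof}
Given a partition of $n$ of rank $n-1-j$, delete its largest part and add $1$ to each
remaining part. This is an injection into the partitions of $j$ with all parts at
least $2$, and it lowers the number of distinct part sizes by at most one. So
$\frac12\NB(n-1-j,n)$ is at most the number of overpartitions of $j$ with all parts
at least $2$. For $|z|\ge3$ it follows that
\begin{align*}
\left|\tfrac12z^{1-n}\OO_n(z)-1\right|
\le\prod_{k=2}^\infty\frac{1+3^{-k}}{1-3^{-k}}-1\le e^{3/8}-1<1 .
\end{align*}
\end{proof}

We now prove Theorem \ref{TheoremIrreducible}, by the argument behind Sch\"onemann's
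irreducibility criterion. Let $f(z)=\frac12z^{n-1}\OO_n(z)$, a monic reciprocal
polynomial in $\Z[z]$ of degree $4\ell$. With $\Phi_\ell$ the $\ell$th cyclotomic
polynomial, Proposition \ref{PropModFour} gives
\begin{align*}
f(z)\equiv z^{4\ell}+1\equiv(z+1)^4\Phi_\ell(z)^4\pmod2 .
\end{align*}
Since $2$ is a primitive root modulo $\ell$, the polynomial $\Phi_\ell$ is irreducible
modulo $2$. We factor $f$ into monic irreducible polynomials in $\Z[z]$. If two of the
factors were divisible by $\Phi_\ell$ modulo $2$, each would take a value in
$2\Z[\zeta]$ at $\zeta$. Then $f(\zeta)\in4\Z[\zeta]$, against Proposition
\ref{PropValuation}. So there is exactly one such factor $g$, and its reduction is
divisible by $\Phi_\ell^4$. By \eqref{EqAtI} we can write
\begin{align*}
f(z)=(z^2+1)f_1(z)g(z),
\end{align*}
where $f_1$ has degree at most $2$ and is a power of $z+1$ modulo $2$.

Suppose $f_1\neq1$. We have $f(1)>0$. Also $f(-1)\neq0$, since for $n\equiv3\pmod4$
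the value $\OO_n(-1)$ is $16$ or $24$ times the Hurwitz class number of discriminant
$-n$ \cite[Corollary 1.2]{BL2}. As the zeros of $f$ are units, $f_1$ has no rational
zero, and so it is an irreducible quadratic. The zeros of $g$ are permuted by
$z\mapsto1/z$, because $g$ is the only irreducible factor of $f$ of its degree. The
same is then true of $f_1$. Therefore $f_1(z)=z^2-\lambda z+1$ with $\lambda$ even and
$\lambda\neq\pm2$. If $|\lambda|\ge4$, then $f_1$ has a zero of modulus at least
$2+\sqrt3$, against Proposition \ref{PropThree}. Hence $f_1(z)=z^2+1$, and Theorem
\ref{TheoremIrreducible} is proved.
\qed

Proposition \ref{PropModFour} also gives information for any odd prime $n$. Let $m$
be the odd part of $n-1$. Modulo $2$, the polynomial $\frac12z^{n-1}\OO_n(z)$ is a
power of $z^m+1$. So over $\Q$ it has an irreducible factor whose degree is at least
the order of $2$ modulo $m$. By Kurlberg and Pomerance \cite[Theorem 2]{KP}, there is
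a $\gamma>0$ such that this order is at least $n^{1/2+\gamma}$ for a positive
proportion of primes $n$. Under the generalized Riemann hypothesis, for each
$\epsilon>0$, it exceeds $n^{1-\epsilon}$ for almost all primes $n$.

\end{document}
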